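\documentclass[final,numberedheadings]{aipproc}
\usepackage{amsmath,amssymb}
\layoutstyle{6x9}
\def\<{\langle}\def\>{\rangle}
\def\vn{\mathbf{n}}\def\vm{\mathbf{m}}\def\vk{\mathbf{k}}
\def\vb{\mathbf{b}}\def\ve{\mathbf{e}}\def\MU{\mathbf{U}}
\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}\def\cC{\mathcal{C}}\def\cK{\mathcal{K}}
\def\Tr{\operatorname{Tr}}\def\eps{\varepsilon}
\begin{document}
\title[]{Fermi Fields as Quantum Automata:\\ One Extra Level per Site}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}
\begin{abstract}
  How large must the systems of a quantum cellular automaton (QCA) be in order to simulate a Fermi
  field? Does anticommutation have a price in memory? Can this price be traded for locality? The
  known general solution of the Feynman problem more than doubles the number of qubits. Here I show
  that in space dimension $D\geq2$ any Fermi QCA with $s$ modes per site, free or interacting, is
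  exactly and locally simulated by a translation-invariant QCA with $2^s+1$ levels per site, and by
  none with fewer. I also determine how locality degrades when the number $\eps$ of extra qubits per
  site goes to zero. The optimal size of the encoded observables scales as $\eps^{-1/D}$, and the
  optimal reach of a circuit making one time-step scales, in the worst case, as $\eps^{-1}$. The
  lower bounds do not assume a stabilizer encoding. They prove that the best nearest-neighbor qubit
  realizations of the Dirac automaton have exactly one extra qubit per site for $D=2$, and two for
  $D=3$.
\end{abstract}
\maketitle

\section{Introduction}
Feynman left open whether a lattice of locally interacting quantum systems can imitate Fermi
particles \cite{Feynman}. D'Ariano \cite{dariano} turned the question into a problem about quantum
cellular automata (QCA): given a Fermi automaton that is linear in the field (LQCA), find a {\em
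local-matrix} automaton (MQCA), namely one acting on a tensor product of finite-dimensional systems,
that reproduces it. For space dimension $D=1$ he used the Jordan-Wigner transformation. For $D=2$,
with an indication for $D=3$, he proposed a construction with doubled qubits, based on the auxiliary
Majorana fields of Ref. \cite{VC} (see also Refs. \cite{BK,Ball}). Farrelly and Short \cite{FS} then
proved that every Fermi QCA, in any dimension, is a subsector of a qubit QCA. They need a second
copy of the whole field, as in the theorem of Arrighi, Nesme and Werner \cite{ANW}, and auxiliary
Majorana fields on top of it. Existence being settled, what remains to be known is the cost.

If one only wants to encode the observables, much cheaper methods are available. Starting from the
encodings of Refs. \cite{BK,CKR,Setia}, the ratio of qubits to modes on the square lattice has been
lowered to $3/2$ \cite{DK}, and then arbitrarily close to one \cite{CX,OS}. In particular, one extra
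qubit per unit cell is enough for $D=2$ \cite{CK}. An encoding, however, is not yet an automaton. It
translates local gates into local gates, whereas a QCA need not be made of gates, the shift being the
simplest counterexample \cite{GNVW}. For the same reason the ancilla-removal theorems
\cite{FHH,Trezzini}, which concern circuits acting as the identity on their ancillas, do not
eliminate the second copy. A decomposition of all Fermi QCA into gates and shifts has recently been
obtained for $D=2$ \cite{KLH}, but here we will need no classification.

On the negative side, Guaita \cite{Guaita} proved that on a graph with cycles the Fermi relations can
be reproduced locally only on a proper subspace, and that with overlapping cycles the states of such
a subspace are entangled. Other obstructions have been found for automata with local creation
operators \cite{MB}, and for networks of independently prepared systems \cite{Kalarde}. These results
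do not say how much memory is lost. To my knowledge, no bound on the density of extra qubits was
known for encodings that are not made of Pauli operators.\footnote{Simulations without extra qubits,
such as that of Ref. \cite{Aigner}, rely on Jordan-Wigner orderings, which are not local in the sense
used here.}

In this paper I will give upper and lower bounds that match. The minimal dimension of a site turns
out to be that of its Fock space plus one, for every Fermi QCA and every $D\geq2$. The construction,
in Sect. \ref{s:solution}, rests on the observation that only thin walls of the lattice need to be
copied. The converse, in Sect. \ref{s:optimal}, follows from an elementary property of the partial
trace which holds for qubits and conflicts with anticommutation. I will end with the problems that
remain open.

\section{The Fermi automaton and its local-matrix realizations}
Throughout the paper $D\geq2$. We work on the torus $\mathbb{Z}_L^D$, with $N=L^D$ sites, where $L$
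runs over the large multiples of a fixed period. Local rules never depend on $L$, so that they also
define automata on $\mathbb{Z}^D$ \cite{SW}. The notation is the following:
\begin{enumerate}
\item $\psi_\vn^a$, $a=1,\ldots,s$, are the Fermi modes at site $\vn$, and
  $\nu_\vn^a=\psi_\vn^{a\dag}\psi_\vn^a$ are their occupation numbers. The vacuum is $|\Omega\>$,
  and $\gamma=\psi+\psi^\dag$ denotes a Majorana operator;
\item $\cF(X)$ is the algebra generated by the modes in the set $X$. The observables are its {\em
    even} elements, namely those commuting with the parity;
\item $X^{+r}$ is the set of sites within distance $r$ from $X$ in the maximum norm. Connectedness
  refers to nearest neighbors along the axes, and logarithms are in base 2.
\end{enumerate}
A {\em Fermi QCA} of range $R\geq1$ is a $*$-automorphism $\alpha$ of the field algebra that commutes
with parity and translations, and satisfies $\alpha(\cF(X))\subseteq\cF(X^{+R})$. It is an LQCA when
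$\alpha(\psi)=\MU\psi$, with $\MU$ a unitary band matrix. An MQCA is a unitary $W$ with bounded range
and periodic local rule on $\cH=\otimes_\vn\cH_\vn$. It is a {\em Margolus scheme} if it is a product
of finitely many rows of disjoint gates. In this case I call {\em reach} $\rho$ the sum over the rows
of the largest diameter of a gate.

A {\em realization} of $\alpha$ consists of an MQCA $W$, a nonzero $W$-invariant subspace
$\cC\subseteq\cH$, and a unital $*$-representation $\pi$ of the even algebra on $\cC$, such that
\begin{equation}\label{real}
W^\dag\pi(A)W=\pi(\alpha(A))\quad\text{on }\cC.
\end{equation}
Thus one step of $W$ reproduces exactly one step of $\alpha$. The irreducible representations of the
even algebra are the two parity sectors of the Fock space, whence
\begin{equation}\label{dimC}
\dim\cC\geq2^{sN-1}.
\end{equation}
A {\em representative} of $A$ is an operator $\hat A$ on $\cH$ that commutes with the projector on
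$\cC$ and equals $\pi(A)$ on $\cC$. Sums, products and adjoints of representatives are
representatives. A selfadjoint $A$ then has a selfadjoint representative with the same support, and
$f(\hat A)$ represents $f(A)$. We will measure the locality of a realization in two ways.
\begin{enumerate}
\item It has {\em radius} $r$ if, for every connected $X$, each even element of $\cF(X)$ has a
  representative supported on $X^{+r}$. It is {\em local} if $r$ is independent of $L$.
\item It has {\em resolution} $\ell$ if, upon dividing the lattice into cubic {\em cells} of side
  $\ell$, for every connected union of cells $X$ each even element of $\cF(X)$ has a representative
  supported on $X$. This implies radius $\ell-1$. The case $\ell=1$ is that of nearest-neighbor
  encodings.
\end{enumerate}
The realization is {\em translation-invariant} if all sites have the same dimension $d$, and all
lattice translations commute with $W$, preserve $\cC$, and act on $\pi(A)$ by translating $A$.
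Finally, the {\em redundancy} is the number of extra qubits per site
\begin{equation}
\eps:=N^{-1}\log\dim\cH-s.
\end{equation}

\section{The Feynman problem: the cost of a Fermi field}
We can now put the question in quantitative form.
\begin{itemize}
\item[] {\bf Optimal Feynman problem:} Which is the smallest MQCA that locally realizes a given Fermi
  QCA, and how local can it be?
\end{itemize}
The answer is contained in the following four statements.
\begin{itemize}
\item[] {\bf Theorem 1.} Let $\alpha$ be any Fermi QCA with $s$ modes per site. It has a local
  translation-invariant realization with $d$ levels per site if and only if $d\geq2^s+1$.
\item[] {\bf Theorem 2.} For every $\ell\geq1$ and every multiple $M$ of $\ell$ with
  $M\geq2(R+\ell)$, any Fermi QCA of range $R$ has a realization on qubits with resolution $\ell$ and
\begin{equation}\label{upper}
\eps\leq\frac{D-1}{\ell^D}+\frac{2Ds(R+1)}{M}.
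\end{equation}
The MQCA is a Margolus scheme of period $2M$, with $2^D+1$ rows of gates of diameter smaller than
$2M$.
\item[] {\bf Theorem 3.} Every realization with resolution $\ell$ has
\begin{equation}\label{lower}
\eps\geq\frac{\log D}{\ell^D}.
\end{equation}
Every realization with radius $r$ obeys the same bound with $\ell=2r+1$.
\item[] {\bf Theorem 4.} Every local realization of the shift by $R$ sites along an axis through a
  Margolus scheme of reach $\rho$ has $\eps\geq sR/(2\rho+3R)$.
\end{itemize}
Given a small $\eps$, choose $\ell$ and $M$ so that each term in Eq. (\ref{upper}) is at most
$\eps/2$. One obtains simultaneously
\begin{equation}\label{scaling}
r=O(\eps^{-1/D}),\qquad\rho=O(sR/\eps),
\end{equation}
with constants depending only on $D$. By Theorem 3 the first scaling is optimal for every automaton,
and by Theorem 4 the second is optimal for the shift. For $D=2$ also the constant is determined:
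letting $M$ grow, the infimum of the number $\eps\ell^2$ of extra qubits per cell is exactly one, for
every Fermi QCA and every $\ell$.

\section{Solution of the Feynman problem with minimal sites}\label{s:solution}
We proceed in three steps. First we write $\alpha$ as a Fermi circuit, then we pass to qubits, and
finally we pack the qubits into sites with $2^s+1$ levels.

\subsection{Margolus scheme with few spectator modes}\label{s:walls}
Divide the lattice into cubic {\em blocks} $B$ of side $M\geq2R+2$. The {\em interior} of $B$ is the
set of sites $\vn$ with $\{\vn\}^{+(R+1)}\subseteq B$, and the {\em wall} is the rest of $B$. The
wall has at most $2D(R+1)M^{D-1}$ sites.

On the interior the automaton acts as a single gate: there is an even unitary $w_B\in\cF(B)$ such
that, for all interior modes $a_1,\ldots,a_p$ of $B$,
\begin{equation}\label{wB}
w_Ba_jw_B^\dag=\alpha(a_j).
\end{equation}
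{\bf Proof:} Both $\{a_j\}$ and $\{\alpha(a_j)\}$ are odd operators on the Fock space of $B$
satisfying the canonical anticommutation relations. Let $E_0$ and $E_1$ be their respective joint
kernels, and write $a_I^\dag$ for the ordered product of the $a_j^\dag$ with $j\in I$. The Fock space
is the orthogonal sum of the $2^p$ subspaces $a_I^\dag E_0$, and also of the subspaces
$\alpha(a_I^\dag)E_1$. Hence $\dim E_0=\dim E_1$, and both kernels are parity-invariant. The wall
contains a site $\vn$ with $\{\vn\}^{+R}\subseteq B$. If $\gamma$ is a Majorana operator at $\vn$,
then $\gamma$ and $\alpha(\gamma)$ are odd unitaries in $\cF(B)$ preserving $E_0$ and $E_1$,
respectively. Each kernel is therefore half even and half odd, and there is a parity-preserving
unitary $w_B:E_0\to E_1$. Its extension $w_Ba_I^\dag|\xi\>:=\alpha(a_I^\dag)w_B|\xi\>$, for
$|\xi\>\in E_0$, is even and satisfies Eq. (\ref{wB}). $\blacksquare$

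Now we use the swap construction of Refs. \cite{ANW,FS}, but only on the walls. For each wall mode
$a$ add a {\em spectator} mode $a'$ in the same block, in the same way for all blocks, and extend the
automaton by $\alpha(a')=a'$. Let $S_B$ be the even unitary that exchanges the wall modes of $B$ with
their spectators and fixes the vacuum. Put $S=\prod_BS_B$, $w=\prod_Bw_B$, and
\begin{equation}\label{G}
G:=\alpha(S)\,w\,S=\prod_B\alpha(S_B)\prod_Bw_BS_B.
\end{equation}
Then for every mode $a$ of the original field one has
\begin{equation}\label{Galpha}
GaG^\dag=\alpha(a).
\end{equation}
{\bf Proof:} If $a$ is interior, it commutes with $S$. It is then mapped by $w$ to $\alpha(a)$, which
commutes with $\alpha(S)$. If $a$ is in a wall, it is mapped by $S$ to $a'$, which commutes with $w$,
and $\alpha(S)a'\alpha(S)^\dag=\alpha(Sa'S^\dag)=\alpha(a)$. $\blacksquare$

Eq. (\ref{Galpha}) is an operator identity, so the spectators never need to be reset. Their number
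per site is at most $2Ds(R+1)/M$. The gates $\alpha(S_B)$ commute, and each is supported on $B^{+R}$.

\subsection{From Fermi modes to qubits}\label{s:qubits}
This step is a known one. It is Kitaev's representation with Majorana operators on the links
\cite{Kitaev}, in a form equivalent to the encodings of Refs. \cite{Setia,CK}, and I give the
derivation for completeness.

Take cells of side $\ell$, with an even number $m=L/\ell$ of cells along each axis. Let the cell $v$
contain $s_v$ modes, spectators included. For each link $e=(u,v)$ between adjacent cells, oriented
along the positive axis, add a Majorana operator $\chi_{u,e}$ to $u$ and another one $\chi_{v,e}$ to
$v$. The link observables $\lambda_e:=i\chi_{u,e}\chi_{v,e}$ commute with each other and with the
field.\footnote{It is essential that each link has its own pair. Two link observables sharing exactly
one Majorana operator anticommute, as happens for links leaving the same site in Ref. \cite{dariano}.}
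Each cell has received $D$ auxiliary modes, one per axis. Denote by $\Gamma_v$ the parity of all the
modes of $v$, and define $\cH$ as the subspace where $\Gamma_v=1$ for all $v$. Even operators of
different cells commute, so $\cH$ is an ordinary tensor product, with $s_v+D-1$ qubits in cell $v$.
An operator that commutes with all $\Gamma_v$ acts on $\cH$ only in the cells where it is supported.

Let $|\lambda\>$ be the state of the auxiliary modes with all $\lambda_e=1$. It is even, since it is
the product of identical states on the $Dm^{D-1}$ closed lines of cells, and their number is even. For
an even state $|\Psi\>$ of field and spectators define
\begin{equation}
V|\Psi\>:=2^{(m^D-1)/2}\prod_v\frac{1+\Gamma_v}{2}\,|\Psi\>|\lambda\>.
\end{equation}
The map $V$ is an isometry into $\cH$. Moreover, for every even $A$ on a connected union of cells $X$
there is an operator $\hat A$ on the qubits of $X$ with
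\begin{equation}\label{intertwine}
\hat AV=VA,\qquad\hat A^\dag V=VA^\dag,
\end{equation}
and $\hat A$ can be chosen unitary when $A$ is unitary.

\noindent{\bf Proof:} The product of the $\Gamma_v$ over a set of cells flips $\lambda_e$ on the links
leaving the set. Thus only the empty and the full set contribute to $V^\dag V$, each with $1/2$. An
even Majorana monomial $A$ on $X$ anticommutes with $\Gamma_v$ for an even number of cells. Join
these cells in pairs by paths in $X$, and multiply $A$ by the $\lambda_e$ along the paths. The result
$\hat A$ commutes with all $\Gamma_v$ and acts as $A$ on $|\Psi\>|\lambda\>$, which gives Eq.
(\ref{intertwine}). Extend by linearity. The correspondence preserves selfadjointness, so for a
unitary $A=e^{iH}$, with $H$ even, selfadjoint and supported on $X$, we can take $e^{i\hat H}$.
$\blacksquare$

\medskip\noindent{\bf Proof of Theorem 2:} Let $\cC$ be the range of $V$, and $\pi(A)=VAV^\dag$. Define
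$W$ by replacing each gate of $G^\dag$ with its unitary qubit version, making the same choices in all
blocks. Then $WV=VG^\dag$, and Eq. (\ref{Galpha}) gives Eq. (\ref{real}). The gates $w_BS_B$ form one
row. The gate $\alpha(S_B)$ occupies cells extending less than $R+\ell\leq M/2$ sites outside $B$.
Sorting the blocks by the parities of their $D$ coordinates, these gates thus form $2^D$ rows.
Counting the qubits gives Eq. (\ref{upper}). $\blacksquare$

The construction is covariant under translations by multiples of $2M$. Both parity sectors of the
original field occur in $\cC$, since a spectator can compensate for an odd state.

\subsubsection{The vacuum}
Suppose that $\alpha(A)=U^\dag AU$ with $U|\Omega\>=|\Omega\>$, as is the case for every LQCA. Then
the vacuum of a block is an even vector of both $E_0$ and $E_1$, and we can choose $w_B$ so as to fix
it. All factors in Eq. (\ref{G}) now fix $|\Omega\>$, and by Eq. (\ref{Galpha}) $G^\dag$ acts as $U$
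on the states with empty spectators. The spectators thus return empty after each step, and $WV=VU$ on
the even Fock sector of the original field.

\subsubsection{The Dirac automaton}\label{s:dirac}
The Weyl and Dirac automata of the kind introduced by Bialynicki-Birula \cite{BB} have the form
\begin{equation}\label{dirac}
\MU(\vk)=e^{-i\theta\beta_0}e^{ik_1\beta_1}\cdots e^{ik_D\beta_D},
\end{equation}
where the $\beta_j$ are anticommuting traceless Hermitian $s\times s$ matrices with $\beta_j^2=1$.
The mass factor is absent in the Weyl case. In the eigenbasis of $\beta_j$ the factor
$e^{ik_j\beta_j}$ moves half of the modes forward and half backward, which takes two rows of swaps
\cite{dariano,FS}. No spectators are needed, and we can take $\ell=1$. The gates of a row act on
disjoint modes, so their qubit versions commute. One gets a translation-invariant realization of the
even sector with $s+D-1$ qubits per site.

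Theorem 3 shows that this cannot be improved for $D=2,3$, where $\lceil\log D\rceil=D-1$. With
resolution one and the same number of qubits on each site, the minimum is three qubits for the
two-component field in $D=2$, and six qubits for the four-component field in $D=3$.

\subsection{One extra level per site}\label{s:level}
We now prove the sufficiency in Theorem 1. It is enough to treat $d=q+1$, with $q=2^s$, since further
levels can be left unused. Label the levels $0,\ldots,q-1$ and $*$. The level $*$ will supply the
missing memory, and will also tell a translation-invariant rule where the blocks are. The use of
marker words for this purpose is borrowed from symbolic dynamics \cite{Krieger}.

Take a realization from Theorem 2 with $\eps\leq\frac14\log(1+1/q)$. Divide the lattice into {\em
tiles}, namely cubes whose side $P$ is a multiple of $2M$. With coordinates
$\vn\in\{0,\ldots,P-1\}^D$ in a tile, consider the basis words in which the letter $*$ is
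\begin{enumerate}
\item compulsory at $\mathbf{0}$ and at $\ve_1=(1,0,\ldots,0)$;
\item allowed at the other sites having $n_1$ odd and $n_1\neq P-1$;
\item forbidden elsewhere.
\end{enumerate}
The logarithm of the number of such words is
\begin{equation}
s(P^D-2)+\left(\tfrac12P^D-P^{D-1}-1\right)\log(1+1/q).
\end{equation}
For large $P$ this exceeds the number $(s+\eps)P^D$ of qubits in a tile. Fix such a $P$, and an
isometry $J$ sending the basis states of these qubits to distinct words, which I will call {\em
legal}. In a legal tile the only $*$ with even first coordinate is at the corner. We therefore have
the {\em marker property}: in a union of legal tiles, the sites $\vn$ and $\vn+\ve_1$ both carry $*$
only if $\vn$ is the corner of a tile.

The Margolus scheme is a finite product of layers, each made of the translates of one gate $g$ by
multiples of $P$, and these translates commute. Let $X$ be a union of tiles supporting $g$. Let $\Pi$
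be the projector on the words that are legal in all tiles of $X^{+P}$. Define the unitary
\begin{equation}
\tilde g:=1+\Pi\,J(g-1)J^\dag,
\end{equation}
where $J$ acts on each tile of $X$. Denote by $\tilde g_\vn$, $\Pi_\vn$, $X_\vn$ the translates by an
{\em arbitrary} lattice vector $\vn$. Then all the gates $\tilde g_\vn$ commute.

\noindent{\bf Proof:} Notice that $\tilde g_\vn-1=\Pi_\vn(\tilde g_\vn-1)\Pi_\vn$, and that $\tilde
g_\vn$ is diagonal on the sites outside $X_\vn$. There are three cases.

If $\vn\equiv\vm$ modulo $P$, the two gates use the same tiling, and each preserves the legality of
every tile. Their commutator vanishes outside the range of $\Pi_\vn\Pi_\vm$. Inside that range it is
the image under $J$ of the commutator of two translates of $g$, which is zero.

If $X_\vn$ does not meet $X_\vm^{+P}$, then $X_\vm$ does not meet $X_\vn^{+P}$. Both gates are
diagonal on all the sites that they share, whence they commute.

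In the remaining case the tilings differ, and a tile $Q$ of $X_\vm^{+P}$ meets $X_\vn$, so that
$Q\subseteq X_\vn^{+P}$. The projector $\Pi_\vm$ requires the word $**$ at the corner of $Q$, whereas
$\Pi_\vn$ forbids it by the marker property. Hence $\Pi_\vn\Pi_\vm=0$, and the product of $\tilde
g_\vn-1$ and $\tilde g_\vm-1$ vanishes in both orders. $\blacksquare$

It follows that $\prod_\vn\tilde g_\vn$ is a translation-invariant unitary of bounded range. Let
$\tilde W$ be the ordered product of these unitaries over the layers. On the words that are legal in
all tiles of a given tiling, only the gates aligned with that tiling act, by the marker property.
There $\tilde W$ coincides with the corresponding translate of $JWJ^\dag$. Writing $T_\vn$ for the
translations of the $d$-level lattice, and $\tau_\vn$ for those of the field algebra, set
\begin{equation}\label{offsets}
\tilde\cC:=\bigoplus_{\vn\in\mathbb{Z}_P^D}T_\vn J\cC,\qquad
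\tilde\pi(A):=\bigoplus_{\vn\in\mathbb{Z}_P^D}T_\vn J\,\pi(\tau_{-\vn}A)\,J^\dag T_\vn^\dag.
\end{equation}
The summands are orthogonal, since their markers are in different places, and translations permute
them. Eq. (\ref{real}) holds on each summand because $\alpha$ commutes with translations.

It remains to check locality. Given $A$, for each of the $P^D$ tilings take its qubit representative,
and conjugate it with $J$ on the tiles that it meets. The resulting operator and its adjoint
annihilate the other summands, in which those tiles are not legal. The sum over the tilings is thus a
representative of $A$, and the radius is at most $\ell+P$. This proves the sufficiency in Theorem 1.

\section{Optimality of the solution}\label{s:optimal}
Fermi statistics shows up in the anticommutation of two hoppings with a common endpoint \cite{LW}, and
Ref. \cite{Guaita} used the conflict between this and the relations around closed loops. We will make
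the conflict quantitative through the following identity. Let $X$, $T$, $Y$ be disjoint sets of
tensor factors, with $x$ acting on $X\cup T$ and $y$ on $T\cup Y$. Then
\begin{equation}\label{trace}
\Tr_T(xy)=\Tr_T(yx).
\end{equation}
Indeed, for $x=a\otimes x'$ and $y=y'\otimes b$ both sides equal $\Tr(x'y')\,a\otimes b$.

\subsection{The bound on the redundancy}
For a set of sites $Y$ let $\cK_Y\subseteq\cH_Y$ be the span of the vectors obtained by contracting a
vector of $\cC$ with a vector of the complement of $Y$. Three properties are immediate. An operator on
$Y$ that vanishes on $\cC$ vanishes on $\cK_Y$. An operator on $Y$ that preserves $\cC$ preserves
$\cK_Y$. Finally, $\cK_{Y\cup v}\subseteq\cK_Y\otimes\cH_v$ for $v$ disjoint from $Y$.

The only hypothesis that we need is that each cell $v$ contains a Majorana operator $\gamma_v$ such
that, for adjacent cells, $i\gamma_u\gamma_v$ has a representative $h_{uv}$ on $u\cup v$. This holds
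for resolution $\ell$. It also holds for radius $r$, upon taking $\gamma_v$ at the centers of cells of
side $2r+1$. By functional calculus we can take $h_{uv}$ selfadjoint and unitary on the whole $\cH$.

Let $Y$ be a connected union of cells, and let $v$ be a further cell, adjacent to $k\geq1$ distinct
cells $u_1,\ldots,u_k$ of $Y$. Then
\begin{equation}\label{growth}
\dim\cK_{Y\cup v}\leq\frac1k\,\dim\cK_Y\,\dim\cH_v.
\end{equation}
{\bf Proof:} Put $h_j:=h_{u_jv}$. Multiplying the operators $-ih$ along a path in $Y$ from $u_1$ to
$u_j$, we obtain a unitary $f_j$ on $Y$ that represents $\gamma_{u_1}\gamma_{u_j}$, with $f_1=1$.
Being unitary and preserving $\cK_Y$, it commutes with the projector $\Pi_Y$ on $\cK_Y$. Consider
\begin{equation}
Z:=\sum_{j=1}^kh_jf_j^\dag.
\end{equation}
Each term represents $i\gamma_{u_j}\gamma_v\gamma_{u_j}\gamma_{u_1}=i\gamma_{u_1}\gamma_v$. Hence
$Z=kh_1$ on $\cC$, and thus also on $\cK_{Y\cup v}$. Since this space is contained in
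$\cK_Y\otimes\cH_v$, and $h_1$ is unitary, we have
\begin{equation}\label{ZZ}
k^2\dim\cK_{Y\cup v}\leq\Tr[(\Pi_Y\otimes1)Z^\dag Z]
=\sum_{i,j}\Tr\big[\Pi_Yf_j^\dag f_i\,\Tr_v(h_ih_j)\big].
\end{equation}
For $i\neq j$ the operator $\Tr_v(h_ih_j)$ is symmetric in $i,j$ by Eq. (\ref{trace}). The operator
$\Pi_Yf_j^\dag f_i$ is instead antisymmetric, because $f_j^\dag f_i$ represents
$\gamma_{u_j}\gamma_{u_i}$. The off-diagonal terms therefore cancel in pairs. Each of the $k$ diagonal
terms equals $\dim\cK_Y\dim\cH_v$, and Eq. (\ref{growth}) follows. $\blacksquare$

\medskip\noindent{\bf Proof of Theorem 3:} Let $m=\lfloor L/\ell\rfloor$, and add the cells labeled by
$\{0,\ldots,m-1\}^D$ one at a time, in lexicographic order. At each stage their union is connected.
Each of the $(m-1)^D$ cells with no zero coordinate has $D$ earlier neighbors, and for it we use Eq.
(\ref{growth}) with $k=D$. For all other cells, and for the leftover sites, we use $\cK_{Y\cup
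v}\subseteq\cK_Y\otimes\cH_v$. We get
\begin{equation}
\dim\cC\leq D^{-(m-1)^D}\dim\cH.
\end{equation}
By Eq. (\ref{dimC}) this gives $\eps N+1\geq(m-1)^D\log D$, and Eq. (\ref{lower}) follows for
$L\to\infty$. $\blacksquare$

In particular, every local realization has $\eps>0$. This excludes $d\leq2^s$, in agreement with Ref.
\cite{Guaita}, and completes the proof of Theorem 1.

\subsection{The bound on the reach}
A circuit can be stopped at a plane. If it realizes a shift, the incoming information piles up there
and must fit into the spare memory. This is the mechanism behind the index of Ref. \cite{GNVW}, here
applied to a subspace.

\medskip\noindent{\bf Proof of Theorem 4:} Write $[a,b]$ for the slab $a\leq n_1\leq b$, and let $r$ be
the radius. Orient the axis so that after $t$ steps $W^t\pi(\nu_\vn^a)=\pi(\nu^a_{\vn+\kappa\ve_1})W^t$
on $\cC$, with $\kappa=tR$. Take $\kappa>2r$, put $b=2\kappa+r+t\rho$, and take $L$ much larger than
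$b$. Split the circuit as $W^t=W_2W_1$, where $W_1$ consists of the gates in the causal past of the
output sites $[-b,0]$. Then $W_2$ acts trivially on $[-b,0]$, and $W_1$ is supported on
$[-b-t\rho,t\rho]$.

We claim that on $W_1\cC$ all the initial occupation numbers of $[-b,b]$ can be read within the
thinner slab $\Sigma=[-b+\kappa-r,b+r]$. If $-b\leq n_1\leq-\kappa-r$, the selfadjoint representative
$\hat\nu^a_{\vn+\kappa\ve_1}$ is supported on $\Sigma\cap[-b,0]$. It commutes with $W_2$, whence
\begin{equation}
W_1\pi(\nu_\vn^a)=W_2^\dag\,\hat\nu^a_{\vn+\kappa\ve_1}W^t=\hat\nu^a_{\vn+\kappa\ve_1}W_1
\quad\text{on }\cC.
\end{equation}
If $-\kappa-r<n_1\leq b$, we use instead $W_1\hat\nu_\vn^aW_1^\dag$. Its support extends to the left
no further than $-\kappa-2r-t\rho=-b+\kappa-r$, and to the right no further than
$\max(b+r,t\rho)=b+r$. This proves the claim.

All occupation patterns of $[-b,b]$ occur in $\cC$. Hence these selfadjoint operators have
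$2^{s(2b+1)L^{D-1}}$ nonzero, mutually orthogonal joint eigenspaces in $\cH_\Sigma$. The same is true
for every position of the origin. Averaging $\log\dim\cH_\Sigma$ over the positions we get
$(2b+1+2r-\kappa)(s+\eps)\geq(2b+1)s$, namely
\begin{equation}
\eps\geq\frac{s(tR-2r)}{t(2\rho+3R)+4r+1}.
\end{equation}
The theorem follows for $t\to\infty$. $\blacksquare$

\subsection{When only the occupation numbers are local}
One may object that our notion of locality asks too much. An LQCA conserves the number of particles,
whereas $i\gamma_u\gamma_v$ creates pairs, and one could be content with seeing where the particles
are. For an automaton that mixes the directions of propagation, however, the scaling stays the same.
\begin{itemize}
\item[] {\bf Theorem 5.} Consider an LQCA such that an entry of some power $\MU(\vk)^t$ has nonzero
  Fourier coefficients at three non-collinear points. Suppose that in a realization $W$ has range
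  $\rho$, and that each occupation number has a representative within distance $r$ from its site, no
  other locality being assumed. Then $\eps\geq c\,(1+r+\rho)^{-D}$, with $c>0$ depending only on
  $\MU$.
\end{itemize}
The hypothesis holds for the Weyl automata. For $\MU=e^{ik_1\sigma^1}e^{ik_2\sigma^3}$ and for
$\MU=e^{ik_1\sigma^1}e^{ik_2\sigma^2}e^{ik_3\sigma^3}$ one has, respectively,
\begin{equation}
(\MU^2)_{11}=e^{2ik_2}\cos^2k_1-\sin^2k_1,\qquad
\MU_{11}=(\cos k_1\cos k_2-i\sin k_1\sin k_2)e^{ik_3}.
\end{equation}
By continuity it also holds for the corresponding Dirac automata (\ref{dirac}) with small mass.

\medskip\noindent{\bf Proof:} The operator $W^{-t}\hat\nu W^t$ represents
$\alpha^t(\nu)=\sum_{ij}c_i^*c_j\psi_i^\dag\psi_j$, where $i,j$ label the modes and $\{c_j\}$ is a row
of $\MU^t$. For $i\neq j$ one has
\begin{equation}
[\nu_i,[\nu_j,\alpha^t(\nu)]]=-c_i^*c_j\psi_i^\dag\psi_j-c_j^*c_i\psi_j^\dag\psi_i,
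\end{equation}
and a further commutator with $\nu_i$ allows us to separate the two terms. By the hypothesis there are
thus a field component $\varphi$ and two independent lattice vectors $\vb_1,\vb_2$ such that, for all
$\vn$, the hoppings $\varphi_\vn^\dag\varphi_{\vn\pm\vb_j}$ have representatives within distance
$r'=O(1+r+\rho)$ from $\vn$. For distinct modes
$[\varphi_1^\dag\varphi_2,\varphi_2^\dag\varphi_3]=\varphi_1^\dag\varphi_3$. Hence the hopping between
the ends of a simple path with steps $\pm\vb_j$ has a representative within distance $r'$ from the
path.

Take the parallelogram with vertices $\mathbf{0}$, $\kappa\vb_1$, $\kappa(\vb_1+\vb_2)$,
$\kappa\vb_2$, and call $1,2,3$ the first three of them. Define
\begin{equation}
x=\varphi_1^\dag\varphi_2+\varphi_2^\dag\varphi_1,\quad
y=\varphi_2^\dag\varphi_3+\varphi_3^\dag\varphi_2,\quad
z=i[x,y]=i(\varphi_1^\dag\varphi_3-\varphi_3^\dag\varphi_1).
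\end{equation}
Represent $x$ along the first side, $y$ along the second, and $z$ along the other two. By functional
calculus the representatives can be taken selfadjoint with norm at most one. The three arcs have no
common point, so for a suitable $\kappa=O(r')$ no site lies in all three supports. By Eq.
(\ref{trace}), with $T$ the intersection of the first two supports, the selfadjoint contraction
\begin{equation}
\hat O:=\tfrac i4\big([\hat x,\hat y]\hat z+\hat z[\hat x,\hat y]\big)
\end{equation}
is traceless. On the other hand $\hat O$ represents $z^2/2$, and $z^2$ is the projector on the states
with exactly one of the modes $1,3$ occupied.

Let $\omega$ be the maximally mixed state on an irreducible subspace of $\pi$. Its entropy is
$S(\omega)=sN-1$, and it gives $\<\hat O\>=1/4$. The effect $(1+\hat O)/2$ thus has probability $5/8$
in $\omega$, and $1/2$ in the maximally mixed state of $\cH$. If $Q$ is a cube of side $O(r')$
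supporting $\hat O$, the monotonicity of the relative entropy gives
\begin{equation}
\log\dim\cH_Q-S(\omega_Q)\geq1-H_2(5/8)>0,
\end{equation}
where $H_2$ is the binary entropy. Pack the torus with disjoint translates of $Q$. By subadditivity
their entropy deficits sum to at most $\log\dim\cH-S(\omega)=\eps N+1$, and the theorem follows for
$L\to\infty$.\footnote{Entropy deficits of disjoint regions have also been used to bound the storage
needed for one-dimensional gauge theories \cite{gauge}.} $\blacksquare$

For these automata, therefore, $2^s+1$ remains the minimal number of levels even under the weaker
requirement.

\section{Conclusions and open problems}
We have seen that in two or more space dimensions a local simulation of a Fermi automaton costs
exactly one extra level per site, whatever the interaction and its range. The second copy of the field
used in the previous general solution is unnecessary. Some redundancy is unavoidable, and its relation
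with locality is given by Eq. (\ref{scaling}).

Three problems remain open. The first is the exact number of extra qubits per cell for $D\geq3$, whose
infimum lies between $\log D$ and $D-1$. For $D=3$ I have closed the gap only when all cells carry the
same integer number of qubits and no spectators are needed, as for the Dirac automaton. Theorem 3 does
not exclude that a qutrit could replace the two extra qubits.

The second concerns the states of Sect. \ref{s:level}. The rule $\tilde W$ is translation-invariant and
the encoding is covariant, but the states in Eq. (\ref{offsets}) carry a periodic pattern of markers,
which no Fermi observable detects. I do not know whether $2^s+1$ levels are still enough if the encoded
vacuum must be translation-invariant with decaying correlations.

The third is the number of elementary gates. The block unitaries $w_B$ and the isometry $J$ do not
depend on the size of the lattice, but I have given no efficient decomposition of them. It would be
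interesting to know whether the optimal memory can be reached with a number of two-site gates per site
and per step that is polynomial in $1/\eps$.

\end{document}
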